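# A short proof of the coupling theorem for subelliptic Brownian motion on SU(2) and SL(2,ℝ), with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénéfice proved that subelliptic Brownian motions started at any two points of SU(2), or at two points of one fibre of SL(2,ℝ), can be coupled so that the tail of the meeting time is exponentially small in time and small in the initial distance. We give a short, self-contained proof using two reflections and Itô's formula for the matrix entries. It yields explicit constants, the optimal exponential rates, and the optimal dependence on the starting points. This also confirms a conjecture of Luo and Neel.

## 1. Introduction

Let $G$ be $SU(2)$ or $SL(2,\mathbb R)$, with its standard left-invariant horizontal frame $X,Y$, vertical field $Z=[X,Y]$ and Carnot–Carathéodory distance $d_{cc}$. Brownian motion on $G$ is the diffusion generated by $\frac12(X^2+Y^2)$. The *fibres* are the circles $\{ge^{zZ}:z\in\mathbb R/4\pi\mathbb Z\}$. For a coupling $(B,B')$ of Brownian motions started at $g$ and $g'$, let $\tau$ be the first meeting time.

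### Known results

**Theorem A** (Bénéfice [4, Theorems 1.1 and 1.2]). *In each case below there is a successful non co-adapted coupling. For every $t_f>0$ it satisfies the stated bound for all $t>t_f$, with positive constants independent of $g,g'$.*

1. *If $g,g'$ lie on one fibre of $SU(2)$ or $SL(2,\mathbb R)$, then $\mathbb P(\tau>t)\le C_qe^{-ct}d_{cc}(g,g')^{2q}$ for every $0<q<1$.*
2. *If $g,g'\in SU(2)$ are arbitrary, then $\mathbb P(\tau>t)\le Ce^{-ct}d_{cc}(g,g')$.*

The proof in [4] follows the plan of Banerjee, Gordina and Mariano [1] for the Heisenberg group. A mirror coupling brings the processes to a common fibre, and a second coupling makes them meet.

Luo and Neel [5] found a much simpler second coupling, a reflection chosen at a hitting time, and proved that it is maximal. On these two groups, however, their bounds have the form $Ce^{-ct}$ with no distance factor, so they do not give Theorem A. They ask for the sharp exponent and conjecture that the sharp bound is linear in the vertical displacement, which corresponds to $q=1$ [5, §1.2]. The proof in [4] is the only proof of the full Theorem A that I know in the literature.

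### The result

For $g,g'\in SU(2)$, let $\delta=\delta(g,g')$ be the Euclidean distance between their first columns. For $g'=ge^{zZ}$ in either group, let $\delta=2|\sin(z/4)|$. The two definitions agree when both apply. Put
$$\lambda=\tfrac14\ \text{ on }SU(2),\qquad \lambda=\tfrac18\ \text{ on }SL(2,\mathbb R).$$
If $g=g'$ one takes $B=B'$, so we assume $g\ne g'$ throughout.

**Theorem B.** *There are explicit non co-adapted couplings, with $B_t=B'_t$ for $t\ge\tau$, such that the following hold for all $t>0$.*

1. *If $g,g'$ lie on one fibre of $SU(2)$ or $SL(2,\mathbb R)$, then $\delta\le d_{cc}(g,g')^2/8$ and*
$$\mathbb P(\tau>t)\le\frac{\delta}{\sinh\lambda t}.$$
2. *If $g,g'\in SU(2)$ are arbitrary, then $\delta\le d_{cc}(g,g')/2$ and*
$$\mathbb P(\tau>t)\le\frac{19\,\delta}{e^{t/4}-1}.$$

*In both cases, every coupling satisfies $\mathbb P(B_t\ne B'_t)\ge\frac12\delta e^{-\lambda t}$.*

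Theorem A follows with $c=\lambda$, because on a fibre $\delta\le\min(2,d_{cc}^2/8)\le2d_{cc}^{2q}$ for all $0<q\le1$. The endpoint $q=1$ is included. The lower bound shows that for $t>t_f$ both estimates are optimal, up to a factor depending only on $t_f$.

### What is new

The two-stage plan comes from [1], and the reflection on a fibre comes from [5]. The skew product and the exponential martingale in §3 are standard; see Baudoin and Wang [3], who follow a method of Yor. We reprove all that we need from these sources. The rate $1/4$ is the known spectral gap on $SU(2)$ [2].

The new part is the proof of the two estimates that carry the difficulty of Theorem A.

* **On a fibre**, [4] uses Karhunen–Loève expansions of time-changed bridges, a small-time stochastic expansion, and an iteration with changing poles and an optimised step size. Here one linear differential inequality gives both the decay in time and the distance factor (Lemma 1). It also replaces the compactness argument of [5].
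* **In the mirror stage**, [4] uses swept-area identities, a local-time comparison and a fractional moment estimate. Here two drift computations give a first moment directly (Lemma 2).

We use no heat kernel, no hypoellipticity theorem and no abstract existence theorem for couplings. Besides basic stochastic calculus, we need three textbook facts (for the first two, see [6, Chapters V and IX]). Throughout, $W=W^1+iW^2$, where $W^1,W^2$ are independent standard real Brownian motions.

* **(F1)** If $c\ne0$ and $K$ is continuous, adapted and complex valued, then $c+\int K\,dW$ is a time-changed planar Brownian motion, so it never vanishes.
* **(F2)** (Yamada–Watanabe.) Consider a one-dimensional SDE with Lipschitz drift and locally $\frac12$-Hölder diffusion coefficient. A solution with deterministic initial value is a function of the driving Brownian motion.
* **(F3)** Real Brownian motion started at $\phi\in(0,\pi)$ stays in $(0,\pi)$ up to time $s$ with probability $\frac4\pi\sum_{n\ge1,\ n\text{ odd}}\frac{\sin n\phi}{n}e^{-n^2s/2}$.

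## 2. The process in matrix entries

For $k=\pm1$ and $v\in\mathbb C$, set
$$G_k=\left\{\begin{pmatrix}a&-k\bar b\\ b&\bar a\end{pmatrix}:|a|^2+k|b|^2=1\right\},\qquad H(v)=\frac12\begin{pmatrix}0&-k\bar v\\ v&0\end{pmatrix}.$$
Then $G_1=SU(2)$. Writing a real linear map of $\mathbb C$ as $\zeta\mapsto a\zeta+\bar b\bar\zeta$ identifies $SL(2,\mathbb R)$ with $G_{-1}$. The frame of [4] becomes $X=H(-k)$, $Y=H(i)$, $Z=\frac12\operatorname{diag}(i,-i)$.

We identify a matrix with its first column $(a,b)$. Right multiplication by $e^{zZ}$ multiplies this column by $e^{iz/2}$. Since $X^2=Y^2=-\frac k4I$ as matrices, Brownian motion is the solution of the linear Itô equation
$$da=-\frac k2\,\bar b\,dW-\frac k4\,a\,dt,\qquad db=\frac12\,\bar a\,dW-\frac k4\,b\,dt.\tag{1}$$

Left translations send Brownian motions to Brownian motions. So do the maps
$$(a,b)\mapsto(a,\omega b)\quad(|\omega|=1),\qquad\qquad(a,b)\mapsto(\bar a,\bar b),\tag{2}$$
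as one sees by replacing $W$ with $\omega W$ or $\bar W$ in (1). In particular, for $k=1$ every unitary map of $\mathbb C^2$ does so.

## 3. Two points on one fibre

After a left translation we have $g=(e^{i\phi},0)$ and $g'=(e^{-i\phi},0)$ with $0<\phi<\pi$, and $\delta=2\sin\phi$. Let $(a,b)$ be a Brownian motion from $g$, and let
$$T=\inf\{t:a_t\in\mathbb R\}.$$

**Lemma 1.** *For all $t>0$, $\ \mathbb P(T>t)\le\delta/\sinh\lambda t$.*

*Proof.* **The clock.** By (1) and (F1), $e^{kt/4}a_t$ never vanishes. Since $(dW)^2=0$, Itô's formula gives
$$d\log a=\frac{da}{a}=\frac{|b|}{2|a|}\,(d\beta+i\,d\gamma)-\frac k4\,dt.\tag{3}$$
Here $d\beta+i\,d\gamma$ is $dW$ multiplied by the phase of $-k\bar b/a$, taken to be $1$ when $b=0$. By Lévy's characterisation, $\beta$ and $\gamma$ are independent real Brownian motions.

By (3), $r=|a|^2$ solves $dr=\sqrt{|r(1-r)|}\,d\beta+\frac k2(1-2r)\,dt$, so (F2) shows that $r$ is independent of $\gamma$. Hence, given $r$, the process $\arg a$ is a real Brownian motion from $\phi$ run with the clock
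$$A_t=\int_0^t\frac{|b_s|^2}{4|a_s|^2}\,ds.$$
Now $T$ is the exit time of $\arg a$ from $(0,\pi)$. By (F3) and $|\sin n\phi|\le n\sin\phi$,
$$\mathbb P(T>t)\le\frac{2\delta}{\pi}\sum_{n\ge1,\ n\text{ odd}}u_n(t),\qquad u_n(t):=\mathbb E\,e^{-n^2A_t/2}.\tag{4}$$

**The differential inequality.** Put $x_t=|a_t|^k\in(0,1]$. By (3), $\log x_t+t/4$ is a local martingale started at $0$, with bracket $A_t$. Thus $e^{nt/4}x_t^ne^{-n^2A_t/2}$ is a positive local martingale started at $1$, and
$$\mathbb E\big[x_t^n\,e^{-n^2A_t/2}\big]\le e^{-nt/4}.\tag{5}$$
By Tonelli's theorem, $u_n$ is absolutely continuous, with $u_n(0)=1$ and
$$u_n'(t)=-\frac n8\,\mathbb E\Big[\,n\frac{|b_t|^2}{|a_t|^2}\,e^{-n^2A_t/2}\Big]\quad\text{for a.e. }t.$$
We bound $n|b|^2/|a|^2$ from below by an affine function of $x^n$ and apply (5).

For $k=1$, use $s-1\ge\log s$, first with $s=x^{-2}$ and then with $s=ex^n$:
$$n\frac{|b|^2}{|a|^2}=n(x^{-2}-1)\ge-2\log x^n\ge4-2ex^n.$$
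Hence $u_n'\le-\frac n2u_n+\frac{en}4e^{-nt/4}$. Multiplying by $e^{nt/2}$ and integrating gives $u_n(t)\le e\cdot e^{-nt/4}$.

For $k=-1$,
$$n\frac{|b|^2}{|a|^2}=n(1-x^2)\ge n(1-x)\ge1-x^n.$$
Hence $u_n'\le-\frac n8u_n+\frac n8e^{-nt/4}$. Multiplying by $e^{nt/8}$ and integrating gives $u_n(t)\le2e^{-nt/8}$.

In both cases $u_n(t)\le e\cdot e^{-n\lambda t}$. Summing the geometric series in (4) gives $\mathbb P(T>t)\le\frac e\pi\,\delta/\sinh\lambda t$, and $e<\pi$. ∎

**The coupling.** This is the reflection of [5]. An auxiliary random rotation makes its marginals easy to check.

By Lemma 1, $T<\infty$ almost surely. Put $\eta=b_T/\bar b_T$, with $\eta=1$ if $b_T=0$. Let $U$ be uniform on the unit circle and independent of $(a,b)$, and set
$$B_t=(a_t,\ Ub_t),\qquad B'_t=(\bar a_t,\ U\eta\,\bar b_t).\tag{6}$$
Each of $U$ and $U\eta$ is uniform and independent of $(a,b)$. By (2), $B$ and $B'$ are therefore Brownian motions from $g$ and $g'$. They agree at time $T$, and they differ before $T$ because $a_t\ne\bar a_t$. So $\tau=T$.

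After time $T$, replace both paths by $B_T\Gamma_{t-T}$, where $\Gamma$ is an independent Brownian motion from the identity. For each path separately, $T$ is the hitting time of the closed set $\{a\in\mathbb R\}$. By the strong Markov property, both marginals are unchanged. Lemma 1 is now the tail bound of Theorem B(1).

## 4. Two arbitrary points of SU(2)

Let $k=1$, and view $g,g'$ as unit vectors in $\mathbb C^2$. Since $1/\sinh s\le2/(e^s-1)$, §3 covers points on one fibre. Assume that they lie on different fibres.

Write $g=\xi+i\xi'$ and $g'=\xi-i\xi'$ with $\xi,\xi'\in\mathbb C^2$. The Hermitian product $\langle\xi,\xi'\rangle$ is real because $|g|=|g'|$. By Gram–Schmidt, some unitary map sends both $\xi$ and $\xi'$ into $\mathbb R^2$. We may therefore assume that $g'=\bar g$.

Let $B=(a,b)$ be a Brownian motion from $g$. By (2), $\bar B$ is a Brownian motion from $g'$; this is the mirror coupling. Put
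$$w=\langle B,\bar B\rangle=a^2+b^2,\qquad h=2\operatorname{Im}(\bar ab).$$
Then $|w|^2+h^2=1$. From (1),
$$d(a^2+b^2)=(\bar ab-a\bar b)\,dW-\tfrac12w\,dt,\qquad d(\bar ab)=\tfrac12(\bar a^2dW-b^2d\bar W)-\bar ab\,dt.$$
Therefore
$$dw=ih\,dW-\tfrac12w\,dt,\qquad dh=\operatorname{Im}(\bar w\,dW)-h\,dt,\qquad d\langle h\rangle=(1-h^2)\,dt.\tag{7}$$

We have $h=0$ exactly when $|w|=1$. By the equality case of Cauchy–Schwarz, this happens exactly when $B$ and $\bar B$ lie on one fibre. In that case $B=w\bar B$, so $\delta(B,\bar B)=|1-w|$.

Changing the sign of $b$ if necessary, assume $h_0>0$, and let $\sigma=\inf\{t:h_t=0\}$. At time $0$,
$$|1-w_0|=|\langle g,g-g'\rangle|\le\delta,\qquad h_0^2=1-|w_0|^2\le2(1-\operatorname{Re}w_0)=\delta^2.\tag{8}$$

**Lemma 2.** *We have $\ \mathbb E\,e^{\sigma/4}\le1+\delta\ $ and $\ \mathbb E\big[e^{\sigma/4}|1-w_\sigma|\big]\le9\delta$.*

*Proof.* In both computations we stop at $j\wedge\inf\{t:h_t\le1/j\}$, take expectations, and let $j\to\infty$ using Fatou's lemma.

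Let $f(h)=1+h-h^2/4$, so that $1\le f(h)\le1+h$ on $[0,1]$. By (7), the drift of $f(h_t)$ before $\sigma$ is
$$-h\Big(1-\frac h2\Big)-\frac{1-h^2}4=-\frac14-h+\frac34h^2\le-\frac{1+h}4\le-\frac{f(h)}4.$$
Thus $e^{t/4}f(h_t)$ has nonpositive drift, and $\mathbb E\,e^{\sigma/4}\le f(h_0)\le1+\delta$ by (8). In particular $\sigma<\infty$ almost surely.

Before $\sigma$ we have $|w|<1$. On the open unit disc, the function $|1-w|$ is smooth, with gradient of length $1$ and Laplacian $1/|1-w|$. By (7), and since $|1-w|\ge1-|w|$, the drift of $|1-w_t|$ is at most
$$\frac{1-|w|^2}{2|1-w|}+\frac{|w|}2\le\frac32.$$
As $|1-w|\le2$, the drift of $e^{t/4}|1-w_t|$ is at most $2e^{t/4}$. Hence
$$\mathbb E\big[e^{\sigma/4}|1-w_\sigma|\big]\le|1-w_0|+8\big(\mathbb E\,e^{\sigma/4}-1\big)\le9\delta.\qquad∎$$

**The coupling.** Run $(B,\bar B)$ until time $\sigma$. Then run the coupling of §3 from $(B_\sigma,\bar B_\sigma)$ with fresh randomness; that construction is measurable in its starting points. By the strong Markov property, both marginals are Brownian motions.

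Put $m=e^{\sigma/4}$ and $p=\mathbb P(\tau>t\mid\mathcal F_\sigma)$, where $\mathcal F_\sigma$ is generated by the first stage. On $\{\sigma<t\}$, §3 gives $p\le2|1-w_\sigma|/(e^{(t-\sigma)/4}-1)$, that is,
$$p\,(e^{t/4}-m)\le2m\,|1-w_\sigma|.$$
This also holds on $\{\sigma\ge t\}$, where the left side is nonpositive. Add the inequality $p(m-1)\le m-1$ and take expectations. By Lemma 2,
$$(e^{t/4}-1)\,\mathbb P(\tau>t)\le18\delta+\delta.$$
This is the tail bound of Theorem B(2).

## 5. The remaining assertions

**Comparison with $d_{cc}$.** A unit-speed horizontal curve satisfies $\dot a=-\frac k2\bar bv$ and $\dot b=\frac12\bar av$ with $|v|=1$. For $k=1$ its Euclidean speed is $\frac12$, so $\delta\le d_{cc}/2$.

For points on one fibre, left invariance lets us take such a curve, of length $\ell$, from $(1,0)$ to $(a(\ell),0)$. Then $|a(\ell)|=1$ and $\delta=|a(\ell)-1|$.

* If $k=1$, then $|b(s)|\le s/2$. So $|\dot a|\le s/4$ and $\delta\le\ell^2/8$.
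* If $k=-1$, then $(b/a)'=v/(2a^2)$ and $|a|\ge1$, so $|b/a|\le s/2$. Hence $|\dot a/a|\le s/4$ and $\delta\le|\arg a(\ell)|\le\ell^2/8$.

Taking the infimum over curves gives $\delta\le d_{cc}^2/8$.

**The lower bound.** For any coupling and any measurable vector-valued $F$ with $|F|\le1$,
$$|\mathbb EF(B_t)-\mathbb EF(B'_t)|\le2\,\mathbb P(B_t\ne B'_t).$$
On $SU(2)$ take $F(a,b)=(a,b)$. By (1), the left side equals $\delta e^{-t/4}$.

On $SL(2,\mathbb R)$, with starting points $(e^{\pm i\phi},0)$, take $F=a/|a|$. By the first step of Lemma 1, the two expectations are $e^{\pm i\phi}u_1(t)$. Here $|b|<|a|$, so $A_t\le t/4$, and the left side is $\delta u_1(t)\ge\delta e^{-t/8}$.

**The couplings are not co-adapted.** In a co-adapted coupling, both processes are Brownian motions for a common filtration $(\mathcal G_t)$. The increments $(B_S^{-1}B_{S+t})_{t\ge0}$ are then independent of $\mathcal G_{S+}$ for every finite stopping time $S$.

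Consider first (6). We have $b_T\ne0$ almost surely. Indeed, given $|a|$, the variable $A_T$ is a Brownian exit time and has a density, while $\{A_t:b_t=0\}$ is Lebesgue-null because $A$ is $C^1$ and $A'_t=0$ at those times.

Up to time $T$, the second coordinate of $B'$ is $R:=U^2\eta$ times the conjugate of the second coordinate of $B$. By (1), $b$ does not vanish identically on any initial interval, so $R$ is $\mathcal G_{0+}$-measurable. But $R=Ub_T/\overline{Ub_T}$ is also a function of the path $B$, and it is uniform on the circle. This contradicts independence at $S=0$.

For the coupling of §4, the same argument applies at $S=\sigma$, conditionally on the first stage, on the event $\{B_\sigma\ne\bar B_\sigma\}$. This event has positive probability. Indeed, $e^{t/4}(B_t-\bar B_t)$ stopped at $\sigma$ is a martingale that starts at $g-g'\ne0$ and is dominated by the integrable variable $2e^{\sigma/4}$.

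This completes the proof of Theorem B, and hence of Theorem A. ∎

**Gradient bounds.** Let $P_t$ be the heat semigroup and let $f$ be bounded and measurable. Since $|P_tf(g)-P_tf(g')|\le2\|f\|_\infty\mathbb P(\tau>t)$, Theorem B gives, for all $t>0$,
$$|P_tf(ge^{zZ})-P_tf(g)|\le\frac{\|f\|_\infty\,|z|}{\sinh\lambda t}\qquad\text{on both groups},$$
$$|P_tf(g)-P_tf(g')|\le\frac{19\,\|f\|_\infty\,d_{cc}(g,g')}{e^{t/4}-1}\qquad\text{on }SU(2).$$
The first is the vertical gradient estimate conjectured in [5]. The second is the horizontal estimate of [4], with explicit constants.

## References

[1] S. Banerjee, M. Gordina and P. Mariano, *Coupling in the Heisenberg group and its applications to gradient estimates*, Ann. Probab. 46 (2018), 3275–3312.

[2] F. Baudoin and M. Bonnefont, *The subelliptic heat kernel on SU(2): representations, asymptotics and gradient bounds*, Math. Z. 263 (2009), 647–672.

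[3] F. Baudoin and J. Wang, *Stochastic areas, winding numbers and Hopf fibrations*, Probab. Theory Related Fields 169 (2017); arXiv:1602.06470.

[4] M. Bénéfice, *Non co-adapted couplings of Brownian motions on subRiemannian manifolds*, arXiv:2312.14512.

[5] L. Luo and R. W. Neel, *Non-Markovian maximal couplings and a vertical reflection principle on a class of sub-Riemannian manifolds*, arXiv:2402.13976.

[6] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
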